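# Equivariant Gromov–Witten theory of one dimensional stacks, one variable at a time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Okounkov and Pandharipande [OP06] wrote the equivariant Gromov–Witten theory of $\mathbb P^1$ as a vacuum expectation on the infinite wedge. Johnson [Joh09] extended their formula to toric stacky curves, and deduced the 2-Toda hierarchy and the decomposition conjecture for these targets. This paper gives a short, purely algebraic proof of Johnson's results. We state the results first, then recall the earlier methods and explain what replaces them.

### 1.1 Gromov–Witten theory and the 2-Toda hierarchy

For any $r,s\ge1$, let $\mathcal C_{r,s}$ be the projective line with isotropy $\mathbb Z_r$ at $0$ and $\mathbb Z_s$ at $\infty$. Its disconnected equivariant descendant invariants form a series $\tau(x,x^*,u,q)$. The variables $x$ and $x^*$ record insertions at $0$ and $\infty$, while $u$ and $q$ record genus and degree.

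**Theorem** (Johnson). *There are explicit operators $\mathbf A_a[k]$, $\mathbf A_b^*[\ell]$ on the infinite wedge such that*
$$\tau=\Big\langle e^{\sum x_{a,k}\mathbf A_a[k]}\;e^{\frac{\alpha_r}{ru}}\,q^H\,e^{\frac{\alpha_{-s}}{su}}\;e^{\sum x^*_{b,\ell}\mathbf A^*_b[\ell]}\Big\rangle .$$
*An explicit invertible linear substitution turns $\tau$ into a $\tau$ function of the 2-Toda hierarchy.*

The precise statements are Theorems 5.3 and 6.3.

### 1.2 Gerbes and decomposition

The ineffective targets are the banded $K$ gerbes $\mathcal X\to\mathcal C_{r,s}$, where $K$ is a finite abelian group with character group $K^*$.

**Theorem** (Johnson). *In suitable linear coordinates, $\tau_{\mathcal X}$ is a product over $\gamma\in K^*$ of copies of $\tau_{\mathcal C_{r,s}}$ in independent variables, rescaled by the discrete torsion attached to $\gamma$. It therefore solves $|K|$ commuting 2-Toda hierarchies.*

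The precise statement is Theorem 6.1.

### 1.3 Background on earlier work

The proofs in [OP06] and [Joh09] begin with virtual localization and an ELSV formula, which in the orbifold case is due to Johnson, Pandharipande and Tseng [JPT11]. These express the Hodge integrals at a fixed point as expectations $\langle\mathbf A(z_1)\cdots\mathbf A(z_n)\rangle$, but only when the $tz_i$ are positive integers, where $t$ is the equivariant parameter. Gromov–Witten invariants are Taylor coefficients at $z_i=0$. The hard part is to pass from the integers to the origin, and it takes three steps:

1. estimates showing that the expectations converge on a domain in $\mathbb C^n$;
2. a computation of $[\mathbf A(z),\mathbf A(w)]$ by continuation of hypergeometric functions, which leads to rationality of the expectations;
3. a contour integral computation, the monomial lemma, which identifies the Toda times.

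Later applications, such as [UW21] and [HJK+26], take the resulting formula as input. Parts of the argument have been revisited.

- Kramer, Lewanski and Shadrin [KLS16], and the same authors with Popolitov [KLPS17], prove quasi-polynomiality of Hurwitz numbers without analysis. They observe that an expectation is rational in its first variable when the others are fixed integers, and then study its poles.
- For $r=1$, Oblomkov, Okounkov and Pandharipande [OOP18] construct the dressing operator, which produces the Toda times, from a differential equation in $u$.
- Takasaki [Tak21] defines a dressing operator for every $r$ by our equation (7.1). For $r=1$ he exponentiates that equation and recovers the required conjugation at positive integers.

Milanov and Tseng [MT11] reach the hierarchy for coprime $r,s$ by a different route, through Givental's formula. Decomposition is now known for much more general gerbes [AJT08, TT16].

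### 1.4 Overview of the proof

We keep the two geometric inputs and remove all three steps. In their place we use, twice, the fact that a rational function of one variable with infinitely many zeros vanishes.

For the operator formula, we move the variables to the origin one at a time, from left to right. A Laurent coefficient of $\mathbf A(z)$ lowers energy by a bounded amount, and an integer value of $\mathbf A(z)$ raises it by a bounded amount. With coefficients on its left and integer values on its right, the one remaining $\mathbf A(z)$ contributes only finitely many matrix entries, so there is no convergence to prove. The first step of this induction is the observation of [KLS16, KLPS17]. What we add is that it can be iterated.

For the hierarchy, we exponentiate Takasaki's equation with a formal parameter and interpolate in the index of the diagonal. This conjugates all the $\mathbf A_a[k]$ at once, and the Toda times can be read off.

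Decomposition follows from character orthogonality on localization graphs, in the spirit of [JK02]. Wreath products are not needed.

No lemma of [Joh09] is assumed. We neither use nor reprove its auxiliary convergence statement, as the theorems are identities of formal series.

### 1.5 Outline

Sections 2, 3 and 4 contain standard material on orbifolds, localization and the infinite wedge. Section 5 proves the operator formula. Section 6 proves decomposition and the 2-Toda hierarchy, with one lemma postponed to Section 7. The new arguments are the proofs of Proposition 5.2 and Lemma 6.2.

## 2. Stacky curves and their Gromov–Witten theory

This section fixes notation and describes the invariant covers of the target.

### 2.1 Gerbes and line bundles

Let $\mathcal X$ be a banded $K$ gerbe over $\mathcal C_{r,s}$, where $K=0$ is allowed. The isotropy groups $R$ at $0$ and $S$ at $\infty$ are central extensions of $\mathbb Z_r$ and $\mathbb Z_s$ by $K$, so they are abelian. We represent the image of $\rho\in R$ in $\mathbb Z_r$ by
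$$a(\rho)\in\{1,\dots,r\},$$
so that $\rho$ acts on the tangent line $T_0$ by $e^{2\pi i a(\rho)/r}$. Define $b(\sigma)\in\{1,\dots,s\}$ for $\sigma\in S$ in the same way.

For each $\gamma\in K^*$, choose a line bundle $N_\gamma$ on $\mathcal X$ on which $K$ acts by $\gamma$. One exists over a dense open set, where the gerbe is trivial by Tsen's theorem. To extend it, take any coherent extension, pass to the $\gamma$-isotypic part, and divide by torsion.

The fibers of $N_\gamma$ give characters $\gamma_0$ of $R$ and $\gamma_\infty$ of $S$ extending $\gamma$. A power of $N_\gamma$ descends to $\mathbb P^1$, which defines $\deg N_\gamma\in\mathbb Q$. Put $\theta_\gamma=e^{2\pi i\deg N_\gamma}$.

### 2.2 Equivariant invariants

The torus $\mathbb C^*$, or a finite cover of it, acts on $\mathcal X$ with tangent weights $t/r$ at $0$ and $-t/s$ at $\infty$. The fixed components of the inertia stack are indexed by $\rho\in R$ and $\sigma\in S$. Let $\mathbf 0_\rho$ and $\boldsymbol\infty_\sigma$ be the pushforwards of their fundamental classes. These form a basis of the localized Chen–Ruan cohomology. On its own component, $\mathbf 0_\rho$ restricts to $e_{a(\rho)}$, where
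$$e_a=1\quad(a<r),\qquad e_r=t/r .$$

As in [Joh09] and [JPT11], marked gerbes are not trivialized, descendants $\tau_k$ use the coarse cotangent classes $\bar\psi$, and degrees are measured on coarse curves. In terms of connected invariants,
$$\tau_{\mathcal X}=\exp\sum_{g,d\ge0}u^{2g-2}q^d\Big\langle\exp\Big(\sum x_{\rho,k}\tau_k(\mathbf 0_\rho)+\sum x^*_{\sigma,\ell}\tau_\ell(\boldsymbol\infty_\sigma)\Big)\Big\rangle_{g,d}.$$

Every object attached to $0$ has a counterpart at $\infty$, marked with a star. It is obtained by replacing $(r,R,t)$ with $(s,S,-t)$ and, for operators, transposing.

### 2.3 Invariant covers

An *edge* of degree $m$ is a representable map to $\mathcal X$ from a $\mathbb P^1$ with stack structure at most at $0$ and $\infty$, whose coarse map is $y\mapsto y^m$.

**Lemma 2.1.** *There are $|K|$ edges of degree $m$, each with $m|K|$ automorphisms. If one has monodromies $(\rho,\sigma)$, the others have monodromies $(\rho+\kappa,\sigma-\kappa)$ with $\kappa\in K$. Moreover $a(\rho)\equiv m\bmod r$, $b(\sigma)\equiv m\bmod s$, and*
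$$\gamma_0(\rho)\gamma_\infty(\sigma)=\theta_\gamma^m.$$

*Proof.* The pullback of the gerbe to $\mathbb C^*$ is trivial, because $H^2(\mathbb C^*,K)=0$. Its sections have automorphism group $K$ and form a torsor under $H^1(\mathbb C^*,K)=K$. Each section extends uniquely to an edge [AV02, Lemma 7.2.6].

Twisting a section by $\kappa$ changes its monodromies by $(\kappa,-\kappa)$. Sections are thus distinguished by their monodromies, so the $m$ deck transformations preserve each of them up to isomorphism.

In the orbifold chart at $0$ the map is $y\mapsto y^{m/r}$, which gives the first congruence; the second is analogous. The last identity says that the degree of the pullback of $N_\gamma$ equals the sum of its ages modulo $\mathbb Z$. ∎

## 3. Localization

We now apply virtual localization [GP99]. The calculation is the usual one (compare [Joh09, Chapter 3]). We arrange it so that an edge of degree $m$ looks like a marked point whose variable has been set to $m/t$.

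### 3.1 Generating functions

For $\boldsymbol\rho\in R^n$, write $a_i=a(\rho_i)$ and define
$$\mathsf H_{g,\boldsymbol\rho}(z_1,\dots,z_n)=\int_{\overline{\mathcal M}_{g,\boldsymbol\rho}(\mathcal BR)}e_{\mathbb C^*}(-\mathrm R\pi_*T_0)\prod_{i=1}^n\frac{e_{a_i}z_i}{1-z_i\bar\psi_i}.$$
Let $\lambda_j$ be the Chern classes of the dual of $\mathrm R^1\pi_*T_0$. The bundle $\mathrm R^0\pi_*T_0$ has trivial rational Chern classes, so Riemann–Roch gives
$$\mathsf H_{g,\boldsymbol\rho}=\Big(\frac tr\Big)^{g-1+\sum a_i/r}\int\sum_j\Big(-\frac rt\Big)^j\lambda_j\prod_i\frac{z_i}{1-z_i\bar\psi_i}.\tag{3.1}$$
We set $\mathsf H_{g,\boldsymbol\rho}=0$ if $\sum\rho_i\neq0$. In the remaining unstable cases we put
$$\mathsf H_{0,(0)}(z)=\frac1{|R|z},\qquad \mathsf H_{0,(\rho,-\rho)}(z_1,z_2)=\frac{e_{a(\rho)}z_1z_2}{|R|(z_1+z_2)}.\tag{3.2}$$

### 3.2 Graph contributions

Fixed loci are indexed by bipartite graphs $\Gamma$. The vertices lie over $0$ or $\infty$ and carry genera and markings, and the edges are those of Lemma 2.1. Nodes are balanced, so an edge with monodromies $(\rho,\sigma)$ presents $-\rho$ and $-\sigma$ to its two vertices.

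**Lemma 3.1.** *Insert $\sum_kz_i^{k+1}\tau_k(\mathbf 0_{\rho_i})$ and $\sum_\ell w_j^{\ell+1}\tau_\ell(\boldsymbol\infty_{\sigma_j})$ at the markings. Then $\Gamma$ contributes*
$$\frac1{|\mathrm{Aut}\,\Gamma|}\prod_{\text{edges}}\frac{|R||S|\,c_mc_m^*}{m|K|}\prod_{v\text{ over }0}\mathsf H_v\prod_{v\text{ over }\infty}\mathsf H_v^*,\qquad c_m=\frac{(m/t)^{\lfloor m/r\rfloor}}{\lfloor m/r\rfloor!}.$$
*Here $m$ is the degree of the edge, and $\mathsf H_v$ has an argument $z_i$ for each marking and an argument $m/t$ for each edge at $v$.*

*Proof.* The normalization sequence splits the inverse Euler class of the virtual normal bundle into vertex, edge and node factors.

A contracted component over $0$ gives $e_{\mathbb C^*}(-\mathrm R\pi_*T_0)$. A marking on it gives $e_az/(1-z\bar\psi)$.

On an edge, $f^*T\mathcal X$ pushes forward to $\mathcal O(\lfloor m/r\rfloor\cdot 0+\lfloor m/s\rfloor\cdot\infty)$ on the coarse curve. It has no $H^1$, and $H^0$ has weights $jt/m$ for $-\lfloor m/s\rfloor\le j\le\lfloor m/r\rfloor$. The nonzero weights give $c_mc_m^*$, and the automorphisms give $1/(m|K|)$.

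Consider a node of order $o$ joining an edge to a contracted component over $0$. Gluing over the rigidified inertia stack gives $|R|/o$ [AGV08]. Smoothing the node gives $o/(t/m-\bar\psi)$. The invariant part of $T_0$ at the node gives $e_a$. The product is $|R|$ times the factor of a marking with $z=m/t$.

Finally, a vertex over $0$ with no contracted component is a free end of an edge, a marked end, or a node between two edges. Its factor is, respectively,
$$\frac tm,\qquad\frac{e_az}{1+tz/m},\qquad\frac{|R|\,e_a}{t/m+t/m'} .$$
The first comes from an infinitesimal automorphism, the second from $\bar\psi=-t/m$, and the third from the node calculation above. They equal the values (3.2), multiplied by $|R|$ for each incident edge. The same calculations apply over $\infty$. ∎

### 3.3 The sum over partitions

From here to the end of Section 5 we take $K=0$ and label sectors by $a$ and $b$. For $\mathbf a=(a_1,\dots,a_n)$ put
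$$\mathsf H^\bullet_{\mathbf a}(z_1,\dots,z_n)=\sum_{P}\prod_{I\in P}\sum_{g\ge0}u^{2g-2}\,\mathsf H_{g,\mathbf a_I}(z_I),$$
where $P$ runs over partitions of $\{1,\dots,n\}$ into nonempty blocks.

Each coefficient of $u$ lies in $\mathbb C(t)[z_i^{\pm1},(z_i+z_j)^{-1}]$. Taking a Laurent coefficient at $z_1=0$ maps this ring to the corresponding ring in $z_2,\dots,z_n$. This operation commutes with setting later variables to positive multiples of $1/t$. We always extract coefficients in the order $z_1,z_2,\dots$, and likewise for the $w_j$.

Let $\mathfrak z(\mu)=|\mathrm{Aut}\,\mu|\prod\mu_i$, and define
$$G_d(z,w)=\sum_{\mu\vdash d}\frac{\prod_i(ru\,c_{\mu_i})(su\,c^*_{\mu_i})}{\mathfrak z(\mu)}\;\mathsf H^\bullet_{\mathbf a,-\mu}(z,\mu/t)\;\mathsf H^{\bullet*}_{\mathbf b,-\mu}(w,-\mu/t),\tag{3.3}$$
with the subscripts $-\mu_i$ read modulo $r$ and modulo $s$.

**Lemma 3.2.** *For $k_i,\ell_j\ge0$, the coefficient of $q^d$ in $\prod\partial_{x_{a_i,k_i}}\prod\partial_{x^*_{b_j,\ell_j}}\tau$ at $x=x^*=0$ is the coefficient of $\prod z_i^{k_i+1}\prod w_j^{\ell_j+1}$ in $G_d$.*

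*Proof.* A possibly disconnected graph with numbered edges is given by the edge degrees, a set partition on each side, and a genus for each block. Also $2g-2=\sum_v(2g_v-2)+2\ell(\mu)$. So (3.3) is the sum of the contributions of Lemma 3.1, with two discrepancies.

First, (3.3) omits unmarked components of degree $0$. Their invariants vanish, because their moduli spaces are empty or proper of positive virtual dimension $2g-2$. Second, (3.3) includes isolated unstable vertices. By (3.2), these produce no monomial with all exponents positive. ∎

## 4. Fock space

We recall the standard facts that we need about the infinite wedge; see [Oko00] and [OP06].

### 4.1 Operators and Hurwitz numbers

Let $V$ have basis $\underline k$ for $k\in\mathbb Z+\frac12$. Define $h\,\underline k=k\,\underline k$ and $\Lambda\,\underline k=\underline{k-1}$, so that $\Lambda f(h)=f(h+1)\Lambda$.

A matrix $X$ on $V$ acts on $\bigwedge^{\infty/2}V$ by $\widehat X=\sum X_{ij}:\!\psi_i\psi_j^*\!:$. The map $X\mapsto\widehat X$ preserves commutators up to a scalar. For $f(h)\Lambda^i$ and $f'(h)\Lambda^j$ this scalar vanishes unless $i+j=0$.

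Put $\varsigma(w)=e^{w/2}-e^{-w/2}$ and $\mathcal S(w)=\varsigma(w)/w$, and define
$$\alpha_n=\widehat{\Lambda^n},\qquad H=\widehat h,\qquad\mathcal F_2=\tfrac12\widehat{h^2},\qquad\mathcal E_n(w)=\big(e^{w(h+n/2)}\Lambda^n\big)^{\wedge}+\frac{\delta_{n,0}}{\varsigma(w)} .$$
The charge zero subspace has an orthonormal basis $v_\lambda$ indexed by partitions, and the energy operator acts by $Hv_\lambda=|\lambda|v_\lambda$. The operators $\alpha_n$ and $\mathcal E_n(w)$ lower energy by $n$. The operator $\mathcal F_2$ is diagonal and kills $v_\emptyset$. We write $\langle X\rangle=(Xv_\emptyset,v_\emptyset)$.

One has
$$e^{c\mathcal F_2}\alpha_{-m}e^{-c\mathcal F_2}=\mathcal E_{-m}(cm),\qquad[\alpha_r,\mathcal E_n(w)]=\varsigma(rw)\,\mathcal E_{n+r}(w).\tag{4.1}$$
With $\alpha_{\pm\mu}=\prod\alpha_{\pm\mu_i}$, the projections $\mathbf P_d$ onto energy $d$ satisfy
$$\mathbf P_d=\sum_{\mu\vdash d}\frac1{\mathfrak z(\mu)}\,\alpha_{-\mu}\mathbf P_0\,\alpha_\mu.\tag{4.2}$$
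Possibly disconnected covers of $\mathbb P^1$ with profiles $\nu,\mu$ and $N$ further simple branch points are counted by
$$\mathrm{Hur}^\bullet(\nu,\mu)=\frac{\langle\alpha_\nu\,\mathcal F_2^N\,\alpha_{-\mu}\rangle}{\mathfrak z(\nu)\,\mathfrak z(\mu)}.\tag{4.3}$$

### 4.2 The 2-Toda hierarchy

Let $T$ be the translation $\underline k\mapsto\underline{k+1}$ of the infinite wedge. It commutes with $\alpha_n$ for $n\ne0$, and $T^{-1}\mathcal E_n(w)T=e^w\mathcal E_n(w)$. In charge zero, $T^{-n}HT^n=H+n^2/2$.

Put $\Gamma_\pm(p)=\exp\sum_{n>0}p_n\alpha_{\pm n}/n$ and $\Omega=\sum\psi_k\otimes\psi_k^*$. If $M\otimes M$ commutes with $\Omega$, then
$$\tau_n=\langle T^{-n}\,\Gamma_+(p)\,M\,\Gamma_-(p^*)\,T^n\rangle\tag{4.4}$$
are $\tau$ functions of the 2-Toda hierarchy. This condition holds for exponentials of operators $\widehat X$, and hence for their products. The lowest equation of the hierarchy is
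$$\partial_{p_1}\partial_{p_1^*}\log\tau_n=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2}.\tag{4.5}$$

## 5. Operator expressions

We first write $\mathsf H^\bullet$ as a vacuum expectation at integer arguments. We then interpolate, and substitute the result into (3.3).

### 5.1 The orbifold ELSV formula

Let $\mu=(m_1,\dots,m_n)$ have size $d$ divisible by $r$, and put $N=2g-2+n+d/r$. Theorem 1 of [JPT11], in the case with no additional markings, states
$$\mathrm{Hur}_g\big((r^{d/r}),\mu\big)=\frac{N!}{|\mathrm{Aut}\,\mu|}\,r^{1-g+\sum\{m_i/r\}}\prod_i\frac{m_i^{\lfloor m_i/r\rfloor}}{\lfloor m_i/r\rfloor!}\int_{\overline{\mathcal M}_{g,-\mu}(\mathcal B\mathbb Z_r)}\frac{\sum_j(-r)^j\lambda_j}{\prod_i(1-m_i\bar\psi_i)} .$$
Braces denote fractional parts, and the two unstable integrals are $1/(rm_1^2)$ and $1/(r(m_1+m_2))$. The formula holds for connected and for disconnected covers.

Call a positive integer $m$ *admissible* for $a$ if $m\equiv-a\bmod r$. In that case
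$$\frac{m+a}r=\Big\lfloor\frac mr\Big\rfloor+1,\qquad\Big\{\frac mr\Big\}=1-\frac ar .$$
Using (3.1) and the dimension $3g-3+n$ of the moduli space, the formula becomes
$$\frac{\mathfrak z(\mu)}{N!\,t^N}\,\mathrm{Hur}_g\big((r^{d/r}),\mu\big)=\prod_i(r\,c_{m_i})\cdot\mathsf H_{g,-\mu}(\mu/t).$$
Put $\mathbf B=e^{\alpha_r/(ru)}e^{u\mathcal F_2/t}$. Summing the disconnected version over the genus and using (4.3) gives
$$\langle\mathbf B\,\alpha_{-\mu}\rangle=\prod_i(ru\,c_{m_i})\cdot\mathsf H^\bullet_{-\mu}(\mu/t).\tag{5.1}$$
This also holds when $r\nmid d$, as both sides vanish.

Write $(\zeta)_n=\Gamma(\zeta+n)/\Gamma(\zeta)$, a rational function of $\zeta$ for each $n\in\mathbb Z$. For $1\le a\le r$ define
$$\mathbf A_a(z)=\frac1{ru}\sum_{i\in\mathbb Z}\frac{z^{i+1}}{(\zeta)_{i+1}}\,\mathcal S(ruz)^{\zeta+i}\,\mathcal E_{ir+a}(uz),\qquad\zeta=\frac{tz+a}r,\tag{5.2}$$
and let $\mathbf A_a[k]$ be the coefficient of $z^{k+1}$, for $k\in\mathbb Z$.

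These are the operators of [Joh09, §5.3], conjugated by $t^{H/r}$. That conjugation and its counterpart at $\infty$ remove the fractional powers of $t$ from Johnson's formula. His untwisted point class and its operator correspond to $r\mathbf 0_r$ and $r\mathbf A_r$.

Three properties can be read from (5.2).

**(A1)** Each matrix entry of $\mathbf A_a(z)$ involves at most one $i$. It is a Laurent series in $u$ whose coefficients are rational in $z$ and regular at positive multiples of $1/t$.

**(A2)** Up to a scalar operator, $\mathbf A_a[k]$ involves only $i\le k$. So it lowers energy by a bounded amount.

**(A3)** If $m$ is admissible for $a$, then $\mathbf A_a(m/t)$ raises energy by at most $m$. Indeed $\zeta$ is then a positive integer, and $1/(\zeta)_{i+1}=0$ for $i<-\zeta$.

**Proposition 5.1.** *If $m$ is admissible for $a$, then*
$$ru\,c_m\,\mathbf A_a(m/t)=\mathbf B\,\alpha_{-m}\mathbf B^{-1}.\tag{5.3}$$
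*Hence $\big\langle\prod\mathbf A_{a_i}(m_i/t)\big\rangle=\mathsf H^\bullet_{\mathbf a}(m_1/t,\dots,m_n/t)$ for admissible $m_i$.*

*Proof.* Put $z=m/t$. By (4.1),
$$\mathbf B\,\alpha_{-m}\mathbf B^{-1}=\sum_{j\ge0}\frac{z^j\,\mathcal S(ruz)^j}{j!}\,\mathcal E_{jr-m}(uz).$$
In (5.2), set $j=\zeta+i$. Then $ir+a=jr-m$ and $z^{i+1}/(\zeta)_{i+1}=c_m^{-1}z^j/j!$, which gives (5.3). The second claim follows from (5.1), because $\mathbf B$ fixes $v_\emptyset$. ∎

### 5.2 Interpolating one variable at a time

**Proposition 5.2.** *Let $0\le p\le n$, let $k_1,\dots,k_p\in\mathbb Z$, and let $m_i$ be admissible for $a_i$ when $i>p$. Then*
$$\Big\langle\prod_{i\le p}\mathbf A_{a_i}[k_i]\prod_{i>p}\mathbf A_{a_i}(m_i/t)\Big\rangle=[z_p^{k_p+1}]\cdots[z_1^{k_1+1}]\;\mathsf H^\bullet_{\mathbf a}\Big(z_1,\dots,z_p,\frac{m_{p+1}}t,\dots,\frac{m_n}t\Big),$$
*where the operators are multiplied in order of increasing $i$.*

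*Proof.* The case $p=0$ is Proposition 5.1. Assume the statement for some $p<n$. Fix $k_1,\dots,k_p$ and $m_{p+2},\dots,m_n$, and consider
$$f(z)=\Big\langle\prod_{i\le p}\mathbf A_{a_i}[k_i]\cdot\mathbf A_{a_{p+1}}(z)\cdot\prod_{i>p+1}\mathbf A_{a_i}(m_i/t)\Big\rangle .$$

By (A2), the left product sends the dual vacuum to a finite combination of dual basis vectors. By (A3), the right product sends the vacuum to a finite combination of basis vectors. So $f(z)$ is a finite linear combination, over $\mathbb C(t)((u))$, of entries of $\mathbf A_{a_{p+1}}(z)$. By (A1), each coefficient of $u$ in $f$ is rational in $z$.

The same is true of
$$\tilde f(z)=[z_p^{k_p+1}]\cdots[z_1^{k_1+1}]\;\mathsf H^\bullet_{\mathbf a}\Big(z_1,\dots,z_p,z,\frac{m_{p+2}}t,\dots,\frac{m_n}t\Big).$$
By the inductive hypothesis, $f(m/t)=\tilde f(m/t)$ for the infinitely many $m$ admissible for $a_{p+1}$. Therefore $f=\tilde f$. Taking the coefficient of $z^{k_{p+1}+1}$ gives the statement for $p+1$. ∎

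### 5.3 The global formula

**Theorem 5.3.** *For $\mathcal C_{r,s}$ we have $\tau=\langle\mathbf M\rangle$, where*
$$\mathbf M=e^{\sum x_{a,k}\mathbf A_a[k]}\;e^{\frac{\alpha_r}{ru}}\,q^H\,e^{\frac{\alpha_{-s}}{su}}\;e^{\sum x^*_{b,\ell}\mathbf A_b^*[\ell]}$$
*and the sums run over $1\le a\le r$, $1\le b\le s$ and $k,\ell\ge0$.*

*Proof.* By Proposition 5.2 and (5.3),
$$\prod_i(ru\,c_{\mu_i})\cdot\Big[\prod z_i^{k_i+1}\Big]\mathsf H^\bullet_{\mathbf a,-\mu}(z,\mu/t)=\Big\langle\prod\mathbf A_{a_i}[k_i]\;\mathbf B\,\alpha_{-\mu}\Big\rangle .$$
Substitute this and its starred version into (3.3). By (4.2), the sum over $\mu$ places $\mathbf B\,\mathbf P_d\,\mathbf B^*$ in the middle. The factors $e^{\pm u\mathcal F_2/t}$ commute with $\mathbf P_d$ and cancel. So for all integers $k_i,\ell_j$,
$$\Big[\prod z_i^{k_i+1}\prod w_j^{\ell_j+1}\Big]G_d=\Big\langle\prod\mathbf A_{a_i}[k_i]\;e^{\frac{\alpha_r}{ru}}\,\mathbf P_d\,e^{\frac{\alpha_{-s}}{su}}\prod\mathbf A^*_{b_j}[\ell_j]\Big\rangle,\tag{5.4}$$
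with the starred factors in reverse order.

When all $k_i,\ell_j\ge0$, Lemma 3.2 identifies the left side with a Taylor coefficient of $\tau$, whatever the order of the insertions. Summing over $d$ and over insertions gives the theorem. ∎

## 6. Decomposition and the 2-Toda hierarchy

We reduce gerbes to the effective case, and then put $\mathbf M$ in the form (4.4).

### 6.1 Decomposition

For $\gamma\in K^*$ define
$$y^\gamma_{a,k}=\sum_{a(\rho)=a}\gamma_0(\rho)^{-1}x_{\rho,k},\qquad y^{*\gamma}_{b,\ell}=\sum_{b(\sigma)=b}\gamma_\infty(\sigma)^{-1}x^*_{\sigma,\ell}.$$
This is a Fourier transform on each coset of $K$, so it is invertible.

**Theorem 6.1.** *For every banded $K$ gerbe $\mathcal X$ over $\mathcal C_{r,s}$,*
$$\tau_{\mathcal X}(x,x^*,u,q)=\prod_{\gamma\in K^*}\tau_{\mathcal C_{r,s}}\big(y^\gamma,\;y^{*\gamma},\;|K|u,\;\theta_\gamma q\big).$$

*Proof.* As noted in [JPT11], the integrand of $\mathsf H_{g,\boldsymbol\rho}$ is pulled back along
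$$\overline{\mathcal M}_{g,\boldsymbol\rho}(\mathcal BR)\to\overline{\mathcal M}_{g,\mathbf a}(\mathcal B\mathbb Z_r).$$
The source is empty unless $\sum\rho_i=0$. In that case the map has degree $|K|^{2g-1}$ over every component: a cover of a smooth curve has $|K|^{2g}$ lifts, each with $|K|$ times as many automorphisms. Since $\mathsf H_{g,\mathbf a}=0$ unless $\sum\rho_i\in K$, orthogonality of characters gives
$$\mathsf H_{g,\boldsymbol\rho}=|K|^{2g-2}\sum_{\gamma\in K^*}\prod_i\gamma_0(\rho_i)^{-1}\cdot\mathsf H_{g,\mathbf a}.$$
This also holds for the unstable values (3.2).

Fix a connected graph for $\mathcal C_{r,s}$, and sum Lemma 3.1 over the graphs for $\mathcal X$ above it. This amounts to choosing one of the $|K|$ lifts of each edge. Expand every vertex by the last formula, so that it carries a character.

Consider an edge of degree $m$ whose ends carry $\gamma$ and $\gamma'$. By Lemma 2.1, its weight relative to the effective case is
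$$|K|\sum_{\kappa\in K}\gamma_0(\rho+\kappa)\,\gamma'_\infty(\sigma-\kappa)=|K|^2\,\delta_{\gamma,\gamma'}\,\theta_\gamma^m .$$
So all vertices carry the same character, and the powers of $|K|$ add up to $2g-2$. Thus a connected invariant of $\mathcal X$ is the corresponding invariant of $\mathcal C_{r,s}$ multiplied by
$$|K|^{2g-2}\sum_\gamma\theta_\gamma^d\prod_i\gamma_0(\rho_i)^{-1}\prod_j\gamma_\infty(\sigma_j)^{-1}.$$
Summing and exponentiating gives the theorem. ∎

The phases that rescale $q$, $x$ and $x^*$ are the discrete torsion of [Joh09, §§2.2.4, 6.1]. In the notation used there,
$$\theta_\gamma=\gamma(\mathbb L)\,\gamma(\Bbbk_0)^{1/r}\gamma(\Bbbk_\infty)^{1/s},\qquad\gamma_0(a,k)=\gamma(k)\,\gamma(\Bbbk_0)^{a/r},$$
and the choice of $N_\gamma$ fixes the roots. Applying Theorem 5.3 to each factor gives the operator formula for $\mathcal X$ on the tensor product of $|K|$ infinite wedges. From now on $K=0$.

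### 6.2 The change of variables

Let $\mathfrak g$ be the algebra of series $\sum_{n\le n_0}f_n(h)\Lambda^n$ with $f_n\in\mathbb C[t,u^{\pm1},h]$. With $\zeta=(tz+a)/r$, put
$$\mathsf A_a(z)=\frac1{ru}\sum_{i\in\mathbb Z}\frac{z^{i+1}}{(\zeta)_{i+1}}\,\mathcal S(ruz)^{\zeta+i}\,e^{uz\left(h+\frac{ir+a}2\right)}\Lambda^{ir+a},\qquad\widetilde{\mathsf A}_a(z)=\frac1{ru}\sum_{i\in\mathbb Z}\frac{z^{i+1}}{(\zeta)_{i+1}}\,\Lambda^{ir+a}.$$
Their coefficients of $z^{k+1}$, written $\mathsf A_a[k]$ and $\widetilde{\mathsf A}_a[k]$, lie in $\mathfrak g$. The operator $\mathbf A_a[k]$ is $\widehat{\mathsf A_a[k]}$ plus a scalar.

**Lemma 6.2.** *There is $W=1+\sum_{i\ge1}w_i(h)\Lambda^{-ir}\in\mathfrak g$ with $W^{-1}\mathsf A_a[k]\,W=\widetilde{\mathsf A}_a[k]$ for all $a$ and $k$.*

The proof is given in Section 7.

For $1\le a\le r$ and $i\ge0$, define
$$\frac{p_{ir+a}}{ir+a}=\frac{r^i}u\sum_{k\ge i}x_{a,k}\,[z^{k-i}]\prod_{j=0}^i\frac1{tz+a+jr},\tag{6.1}$$
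and define $p^*$ from $x^*$ by the starred formula. The substitution is triangular with nonzero diagonal, so it is invertible.

**Theorem 6.3.** *In the times $p,p^*$, the series $\tau_n=\langle T^{-n}\mathbf M\,T^n\rangle$ are $\tau$ functions of the 2-Toda hierarchy, and $\tau_0=\tau$.*

*Proof.* For $i<0$, the expression $z^{i+1}/(\zeta)_{i+1}$ is a polynomial in $z^{-1}$. So for $k\ge0$ only the terms $0\le i\le k$ contribute to $\widetilde{\mathsf A}_a[k]$. Its lift $\widetilde{\mathbf A}_a[k]$ to the infinite wedge is therefore a combination of $\alpha_a,\alpha_{r+a},\dots,\alpha_{kr+a}$, with last coefficient nonzero. These lifts form a basis for the span of the $\alpha_n$ with $n>0$, and (6.1) says exactly that
$$\sum x_{a,k}\widetilde{\mathbf A}_a[k]=\sum_{n>0}\frac{p_n}n\,\alpha_n .$$

Let $\mathbf W=\exp\widehat{\log W}$. The exponent strictly raises energy, so each entry of $\mathbf W$ is a finite sum. By Lemma 6.2,
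$$\mathbf W^{-1}\mathbf A_a[k]\,\mathbf W=\widetilde{\mathbf A}_a[k]+\beta_{a,k}$$
for some scalars $\beta_{a,k}$. Each is a finite sum, because sufficiently long commutators with $\log W$ involve only negative powers of $\Lambda$.

Multiplying $\mathbf W$ on the right by $\Gamma_-(c)$ replaces $\alpha_n$ by $\alpha_n+c_n$ on the right side. By the basis property, we can choose the $c_n$ to cancel every $\beta_{a,k}$ with $k\ge0$. After this adjustment,
$$e^{\sum x_{a,k}\mathbf A_a[k]}=\mathbf W\,\Gamma_+(p)\,\mathbf W^{-1}.$$

The vector $T^nv_\emptyset$ has least energy in its charge, and $\mathbf W-1$ raises energy. So $\mathbf W$ fixes the dual of this vector, and $\mathbf W^*$ fixes the vector itself. Hence $\tau_n$ has the form (4.4), with
$$M=\mathbf W^{-1}\,e^{\frac{\alpha_r}{ru}}\,q^H\,e^{\frac{\alpha_{-s}}{su}}\,(\mathbf W^*)^{-1}.$$
This is a product of exponentials of operators $\widehat X$, and at each order in $q$ its entries are finite sums. So $M\otimes M$ commutes with $\Omega$. Finally, $\tau_0=\tau$ by Theorem 5.3. ∎

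### 6.3 The string equation and the lowest equation

The remaining $\tau_n$ are translates of $\tau$. Since $1=(r\mathbf 0_r-s\boldsymbol\infty_s)/t$, the operator
$$\partial=\frac1t\Big(r\frac{\partial}{\partial x_{r,0}}-s\frac\partial{\partial x^*_{s,0}}\Big)$$
inserts the unit class.

**Corollary 6.4.** *We have $\tau_n=q^{n^2/2}e^{nu\partial}\tau$. In particular,*
$$\frac{\partial^2\log\tau}{\partial x_{1,0}\,\partial x^*_{1,0}}=\frac q{u^2}\,\frac{(e^{u\partial}\tau)(e^{-u\partial}\tau)}{\tau^2}.$$

*Proof.* Put $Z=\sum z_i+\sum w_j$. Conjugation by $T^n$ multiplies $\mathbf A_a(z)$, $\mathbf A_b^*(w)$ and $q^H$ by $e^{nuz}$, $e^{nuw}$ and $q^{n^2/2}$. By (5.4), the Taylor coefficients of $q^{-n^2/2}\tau_n$ are the coefficients with all exponents positive in $e^{nuZ}\sum_dq^dG_d$.

By the string equation, inserting the unit multiplies a stable connected function by the sum of its variables. This remains true for the unstable terms (3.2). Indeed, in genus and degree zero, the three point functions with two units and with one unit are
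$$z\int\mathbf 0_r=\frac zr,\qquad z_1z_2\,(\mathbf 0_a,\mathbf 0_{-a})=\frac{e_az_1z_2}r .$$
Degree zero components carrying only units contribute nothing, by dimension.

So $\partial$ acts as multiplication by $Z$, which proves the first claim. The second follows from (4.5), since (6.1) gives $\partial_{x_{1,0}}=u^{-1}\partial_{p_1}$. ∎

## 7. Proof of the dressing lemma

It remains to prove Lemma 6.2. We construct $W$, exponentiate its defining equation, and interpolate.

### 7.1 The operator $W$

Adjoin to $\mathfrak g$ an element $D$ with $[D,f(h)\Lambda^n]=f'(h)\Lambda^n$. Following [Tak21], we require
$$(\Lambda^r+uh-tD)\,W=W\,(\Lambda^r-tD).\tag{7.1}$$
With $w_0=1$, this is the recursion
$$w_{i+1}(h+r)-w_{i+1}(h)=t\,w_i'(h)-uh\,w_i(h).$$
It has a solution, because the difference operator is surjective on polynomials. Fix one.

### 7.2 Exponentiation

We work with formal power series in $z$. Put $X=uh-tD$. Then
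$$e^{zX}=e^{uz(h-tz/2)}e^{-tzD},\qquad[X,\Lambda^r]=-ru\,\Lambda^r .$$
The series $\Phi=e^{z(\Lambda^r+X)}e^{-zX}$ therefore satisfies $\partial_z\Phi=\Phi\,e^{-ruz}\Lambda^r$, so
$$\Phi=\exp\Big(\frac{1-e^{-ruz}}{ru}\,\Lambda^r\Big).$$
Multiplying out $\Phi\,e^{zX}$ gives
$$e^{z(\Lambda^r+X)}=\sum_{j\ge0}\frac{z^j}{j!}\,Q_j\,\Lambda^{jr}e^{-tzD},\qquad Q_j=\mathcal S(ruz)^j\,e^{uz\left(h+\frac{jr-tz}2\right)}.$$
Each coefficient of $z$ in $Q_j$ is a polynomial in $j$.

By (7.1), $e^{z(\Lambda^r+X)}W=We^{z\Lambda^r}e^{-tzD}$. Move $e^{-tzD}$ to the right using $e^{-tzD}f(h)=f(h-tz)e^{-tzD}$, and cancel it. For every integer $j\ge0$, the coefficient of $\Lambda^{jr}$ now gives
$$\sum_{i\ge0}\frac{z^{j+i}}{(j+i)!}\Big(Q_{j+i}\,w_i\big(h+(j+i)r-tz\big)-w_i(h)\Big)=0.\tag{7.2}$$

### 7.3 Interpolation

Fix $n\in\mathbb Z$, let $\xi$ be a new variable, and put
$$\Xi(\xi)=\sum_{i\ge0}\frac{z^{n+i+1}}{(\xi)_{n+i+1}}\Big(Q_{\xi+n+i}\,w_i\big(h+(\xi+n+i)r-tz\big)-w_i(h)\Big).$$
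Only finitely many $i$ contribute to a given power of $z$. So each coefficient of $z$ is a rational function of $\xi$, and its summands have poles only at $0,-1,-2,\dots$.

If $\xi$ is a positive integer with $\xi+n\ge0$, then $\Xi(\xi)$ is $(\xi-1)!\,z^{1-\xi}$ times the left side of (7.2) for $j=\xi+n$. It therefore vanishes for all large integers $\xi$, and hence identically.

Since $a/r>0$ is not a pole, we may substitute $\xi=\zeta=(tz+a)/r$ and expand in $z$. Write $l=n+i$, and note that $(\zeta+l)r-tz=lr+a$. The identity $\Xi(\zeta)=0$ becomes
$$\sum_{l\ge n}\frac{z^{l+1}}{(\zeta)_{l+1}}\,\mathcal S(ruz)^{\zeta+l}\,e^{uz\left(h+\frac{lr+a}2\right)}\,w_{l-n}(h+lr+a)=\sum_{l\ge n}w_{l-n}(h)\,\frac{z^{l+1}}{(\zeta)_{l+1}} .$$
The two sides are the coefficients of $\Lambda^{nr+a}$ in $ru\,\mathsf A_a(z)W$ and in $ru\,W\widetilde{\mathsf A}_a(z)$. As $n$ was arbitrary, $\mathsf A_a(z)W=W\widetilde{\mathsf A}_a(z)$. Taking the coefficient of $z^{k+1}$ proves Lemma 6.2. ∎
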